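# On Kneser's theorem in commutative algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A,B$ be finite dimensional subspaces of a commutative algebra $R$, each containing a unit, and let $H$ be the stabilizer of $AB$. The linear form of Kneser's theorem, $\dim AB\geq \dim A+\dim B-\dim H$, is known for fields and for algebras with finitely many subalgebras. We prove it for all reduced algebras, and show that it fails in $R^8$ whenever $R$ is not reduced. We also give sharp bounds for the amount by which it can fail.

## §1. Definitions and Statements

Throughout, $K$ is an arbitrary field and $R$ is a nonzero commutative $K$-algebra with identity. Subspaces and dimensions are taken over $K$.

**Definitions 1.1.** A subspace of $R$ is *admissible* if it is finite dimensional and contains a unit of $R$. The *product* $AB$ of two subspaces is the span of the elements $ab$ with $a\in A$, $b\in B$. (In $R^n$ this is the Hadamard, or Schur, product.) The *stabilizer* of a subspace $M$ is the subalgebra
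$$H(M)=\{x\in R\mid xM\subseteq M\}.$$
If $u\in M$ is a unit, then $H(M)\subseteq u^{-1}M$. The *defect* of a pair of admissible subspaces is
$$\delta(A,B)=\dim A+\dim B-\dim H(AB)-\dim AB .$$
We say $R$ has the *Kneser property* if $\delta(A,B)\leq 0$ for all such pairs.

Kneser's addition theorem [Kn] says that $\delta(A,B)\leq 0$ when $R$ is the group algebra of an abelian group and $A,B$ are spanned by group elements. Its extensions to arbitrary subspaces, recalled in (1.7), leave the following open:

**Question 1.2.** *Does every commutative algebra have the Kneser property, with no finiteness hypothesis on its subalgebras?*

The answer is no, and nilpotents are the only obstruction:

**Theorem 1.3.** *The following are equivalent:*

1. *$R$ is reduced.*
2. *$R^n$ has the Kneser property for every $n\geq 1$.*
3. *$R^8$ has the Kneser property.*

In the presence of nilpotents, the defect is still controlled by the codimensions of $A$ and $B$ in $AB$.

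**Theorem 1.4.** *Let $A,B$ be admissible subspaces of any $R$, and let $\alpha=\dim AB-\dim A$. If $\alpha\leq 3$ then $\delta(A,B)\leq 0$. If $\alpha\geq 4$ then*
$$\delta(A,B)\leq\left\lfloor (\alpha-2)^2/4\right\rfloor ,$$
*and equality occurs for every such $\alpha$, over every field.*

When both codimensions are bounded, the exponent drops from $2$ to $3/2$. Let $\Delta(\alpha,\beta)$ be the largest defect, over all $K$-algebras $R$, of a pair with $\dim AB-\dim A\leq\alpha$ and $\dim AB-\dim B\leq\beta$. Put
$$\mu(\alpha,\beta)=\max_{0\leq z\leq\min(\alpha,\beta)}\sqrt{z(\alpha-z)(\beta-z)},$$
the maximum being over real $z$.

**Theorem 1.5.** *One has $\Delta(\alpha,\beta)\leq\mu(\alpha,\beta)+\alpha+\beta$. If $\alpha\to\infty$ and $\alpha\leq\beta=o(\alpha^2)$, then $\Delta(\alpha,\beta)=(1+o(1))\,\mu(\alpha,\beta)$.*

**Corollary 1.6.** $\Delta(\alpha,\alpha)=\left(\dfrac{2}{3\sqrt3}+o(1)\right)\alpha^{3/2}$.

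**Relation to earlier work 1.7.** Hou, Leung and Xiang [HLX] proved the Kneser property for separable field extensions, and Mirandola and Zémor [MZ] proved it for $K^n$. Beck and Lecouvey [BL] treated a wide class of algebras over infinite fields, assuming that the algebra generated by one factor has only finitely many finite dimensional subalgebras. All three proofs depend on such a finiteness property. Bachoc, Serra and Zémor [BSZ] point out this limitation, and remove it when $R$ is a field by a different method. Their theorem is used in §2. The positive half of (1.3) contains the results of [HLX], [MZ] and [BSZ] just described, and also covers products of inseparable field extensions.

The negative half of (1.3), and the lower bounds in (1.4) and (1.5), all come from one family of examples.

**Proposition 1.8.** *Let $n_1,n_2,n_3\geq 1$, let $N=n_1n_2n_3$, and let $R=(K[\epsilon]/(\epsilon^2))^N$. There are subspaces $A,B\subseteq R$ containing $1$ such that $H(AB)=K$ and*
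$$\begin{aligned}
\dim AB-\dim A&=(n_1+n_3)(n_2-1),\\
\dim AB-\dim B&=(n_2+n_3)(n_1-1),\\
\delta(A,B)&=(n_1-1)(n_2-1)(n_3-1).
\end{aligned}$$

*Proof.* Write $R=S\oplus\epsilon S$, where $S$ is the algebra of $K$-valued functions on a product $X_1\times X_2\times X_3$ with $|X_i|=n_i$. Let $S_i$ be the subalgebra of functions of the $i$-th coordinate, and let $S_{ij}=S_iS_j$. Take orthogonal complements in $S$ with respect to the nondegenerate form $\sum_x f(x)g(x)$. Set
$$A=S_1\oplus\epsilon S_{23}^\perp,\qquad B=S_2\oplus\epsilon S_{13}^\perp .$$
Multiplication by a function is self-adjoint, so $S_2S_{23}^\perp=S_{23}^\perp$ and $S_1S_{13}^\perp=S_{13}^\perp$. Since $S_{13}\cap S_{23}=S_3$, we get
$$AB=S_{12}\oplus\epsilon S_3^\perp. \tag{1.9}$$

Say $u+\epsilon w$ stabilizes $AB$. Multiplying it by $1$ shows $u\in S_{12}$. From $uS_3^\perp\subseteq S_3^\perp$ we get $uS_3\subseteq S_3$, so $u\in S_3$. Thus $u$ is constant. Finally, $wS_{12}\subseteq S_3^\perp$ says that $w$ is orthogonal to $S_{12}S_3=S$, so $w=0$. Hence $H(AB)=K$.

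The formulas now follow from
$$\dim A=n_1+N-n_2n_3,\qquad \dim B=n_2+N-n_1n_3,\qquad \dim AB=n_1n_2+N-n_3.\qquad\square$$

*Proof that 3 implies 1 in (1.3).* If $R$ is not reduced, it contains some $\epsilon\neq0$ with $\epsilon^2=0$. So $R^8$ contains the algebra of (1.8) with $n_1=n_2=n_3=2$. As $H(AB)\subseteq AB$, the stabilizer does not grow on passing to $R^8$. The defect is $1$. $\square$

*Proof of the lower bounds in (1.4) and (1.5).* For (1.4), take $(n_1,n_2,n_3)=(\lfloor\alpha/2\rfloor,\,2,\,\lceil\alpha/2\rceil)$.

For (1.5), write $\mu=\mu(\alpha,\beta)$. The choice $z=\alpha/2$ shows $\mu\geq\alpha\sqrt{\beta/8}$. Hence $\mu/\beta\to\infty$, and in particular $\alpha+\beta=o(\mu)$. Now let $z$ attain the maximum, and put
$$x_1=\frac{\mu}{\alpha-z},\qquad x_2=\frac{\mu}{\beta-z},\qquad x_3=\frac{\mu}{z}.$$
Then $(x_1+x_3)x_2=\alpha$, $(x_2+x_3)x_1=\beta$ and $x_1x_2x_3=\mu$. Each $x_i$ is at least $\mu/\beta$, so tends to infinity. Taking $n_i=\lfloor x_i\rfloor$ in (1.8) gives $\Delta(\alpha,\beta)\geq(1-o(1))\mu$. $\square$

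## §2. Proof of (1.3)

Powers of a reduced algebra are reduced, so it remains to show that reduced algebras have the Kneser property. The first two steps apply to any $R$, and will be used again in §3.

**Normalization 2.1.** Write $M=AB$. Multiplying $A$ and $B$ by units, assume $1\in A\cap B$. Then $H(M)$ is the kernel of the linear map $M\to\operatorname{Hom}(M,M^2/M)$. So none of the dimensions in (1.1) changes if we perform the following operations in turn:

- replace $R$ by the subalgebra generated by $A$ and $B$;
- extend scalars to the separable closure, or to the algebraic closure, of $K$;
- replace $R$ by its total ring of fractions.

If the separable closure is used, a reduced algebra stays reduced.

After these operations $K$ is infinite and $R$ is Noetherian. Thus $R$ has finitely many idempotents. Its non-units are zero divisors, so they lie in finitely many prime ideals. A vector space over an infinite field is not a finite union of proper subspaces. Therefore *an admissible subspace is spanned by its units, and even by those of its units which avoid finitely many given proper subspaces.*

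The next lemma is the linear Dyson transform, as in [HLX].

**Lemma 2.2.** *In the situation of (2.1), for each unit $b\in B$ there is a subspace $V$ with $Ab\subseteq V\subseteq M$ and*
$$\dim V+\dim H(V)\geq\dim A+\dim B.$$

*Proof.* Consider pairs of subspaces $(V,D)$ with
$$Ab\subseteq V,\qquad 1\in D,\qquad VD\subseteq M,\qquad \dim V+\dim D=\dim A+\dim B .$$
One such pair is $(Ab,b^{-1}B)$. Choose one with $\dim D$ minimal. If $u\in V$ is a unit, then $(V+uD,\ D\cap u^{-1}V)$ is again such a pair. By minimality $uD\subseteq V$. The units of $V$ span $V$, so $D\subseteq H(V)$. $\square$

We need to pass from the stabilizers of these spaces $V$ to the stabilizer of their sum. For this we use the following result.

**Theorem 2.3** ([BSZ]). *Let $F/K$ be any field extension, and let $S,X\subseteq F$ be nonzero finite dimensional subspaces. Then either $\dim SX\geq\dim S+\dim X-1$, or $SX$ is stabilized by a subfield of $F$ strictly containing $K$.*

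Applying (2.3) over the field $H=H(SX)$ to the spaces $HS$ and $HX$ gives
$$\dim SX+\dim H(SX)\geq\dim S+\dim X.$$

Now let $E/K$ be a field extension and $\mathcal V$ a vector space over $E$. For a nonzero finite dimensional $K$-subspace $U\subseteq\mathcal V$, put
$$E(U)=\{x\in E\mid xU\subseteq U\},\qquad \kappa(U)=\dim U+\dim E(U).$$
Here $E(U)$ is a domain of dimension at most $\dim U$, hence a field. For nonzero finite dimensional $S\subseteq E$ and $X\subseteq\mathcal V$ we have
$$\kappa(SX)\geq\dim S+\dim X. \tag{2.4}$$
To see (2.4), embed the $E$-span of $X$ in the rational function field $E(t)$ by an $E$-linear map. The stabilizer of $SX$ in $E(t)$ is finite over $K$, hence algebraic over $E$, hence contained in $E$. So (2.4) is the preceding inequality for $F=E(t)$.

The following is a linear analogue of the lemma on unions in the classical proof of Kneser's theorem.

**Lemma 2.5.** *For nonzero finite dimensional $K$-subspaces $U_1,U_2\subseteq\mathcal V$,*
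$$\kappa(U_1+U_2)\geq\min\{\kappa(U_1),\kappa(U_2)\}.$$

*Proof.* We use induction on the dimension of $U=U_1+U_2$. Say the inequality fails. Consider all pairs of nonzero subspaces $(U_1,U_2)$ with sum $U$ and with $\kappa(U_i)>\kappa(U)$ for $i=1,2$. Choose one maximizing $\kappa(U_1)+\kappa(U_2)$ and, subject to this, maximizing $\dim U_1+\dim U_2$. Neither $U_i$ equals $U$. Put $E_i=E(U_i)$ and $X=U_1\cap U_2$.

We claim that $X$ is stable under both $E_1$ and $E_2$. We may assume $X\neq0$. Let
$$Y=(E_1+E_2)X\subseteq U.$$
Since $E_1\cap E_2\subseteq E(U)$, (2.4) gives
$$\begin{aligned}
\kappa(Y)&\geq\dim X+\dim E_1+\dim E_2-\dim E(U)\\
&=\kappa(U_1)+\kappa(U_2)-\kappa(U).
\end{aligned}$$
So $\kappa(Y)$ is greater than both $\kappa(U_1)$ and $\kappa(U_2)$.

If $U_1+Y=U$, the pair $(U_1,Y)$ contradicts our choice. Thus $U_1+Y$ is a proper subspace of $U$, and by induction $\kappa(U_1+Y)\geq\kappa(U_1)$. The pair $(U_1+Y,U_2)$ then contradicts our choice unless $Y\subseteq U_1$. In the same way $Y\subseteq U_2$. Hence $Y=X$, which is the claim.

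Say $\dim E_2\geq\dim E_1$. By the claim, $U_2/X$ is a vector space over $E_2$, and it is nonzero because $U_1\neq U$. Therefore
$$\dim U=\dim U_1+\dim U_2/X\geq\dim U_1+\dim E_2\geq\kappa(U_1),$$
contradicting $\kappa(U)<\kappa(U_1)$. $\square$

*End of the proof of (1.3).* Let $R$ be reduced, and normalize as in (2.1) with $K$ separably closed. We show $\delta(A,B)\leq0$ by induction on $\dim M$.

First suppose that $H(M)$ contains an idempotent $e\neq0,1$, and put $e'=1-e$. Then
$$M=(eA)(eB)\oplus(e'A)(e'B),$$
both summands are nonzero, and $H(M)$ is the product of their stabilizers in $eR$ and $e'R$. Also $\dim A\leq\dim eA+\dim e'A$, and likewise for $B$. So by induction
$$\delta(A,B)\leq\delta(eA,eB)+\delta(e'A,e'B)\leq0 .$$

Now suppose there is no such idempotent in $H(M)$. Then for each of the finitely many idempotents $e\neq0,1$ of $R$, the subspace
$$B_e=\{b\in B\mid eAb\subseteq M\}$$
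is proper in $B$. Choose a basis $b_1,\dots,b_n$ of $B$ consisting of units lying in no $B_e$. Let $V_i$ be the space given by (2.2) for $b_i$. Then $M=V_1+\dots+V_n$.

If an idempotent $e$ stabilizes $V_i$, then $eAb_i\subseteq V_i\subseteq M$, so $e$ is $0$ or $1$. Thus $H(V_i)$ is a finite dimensional reduced algebra without nontrivial idempotents, that is, a field. As $K$ is separably closed, this field is purely inseparable over $K$.

All these fields lie in a single subfield $E$ of $R$. In characteristic zero take $E=K$. In characteristic $p$ take
$$E=\{x\in R\mid x^{p^j}\in K\text{ for some }j\geq 0\}.$$
This is a subalgebra. Because $R$ is reduced, every nonzero $x\in E$ has a power in $K\setminus\{0\}$, so $E$ is a field.

Regard $R$ as a vector space over $E$. Then $E(V_i)=H(V_i)$, so $\kappa(V_i)\geq\dim A+\dim B$ for every $i$. Repeated use of (2.5) gives
$$\dim M+\dim H(M)\geq\kappa(M)\geq\dim A+\dim B.\qquad\square$$

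## §3. Ranks and the proofs of (1.4) and (1.5)

**Definition 3.1.** Let $T$ be a four-linear form on a product $L\times A\times B\times C$ of finite dimensional spaces. Write $r$ for the dimension of the span of the functionals $T(\cdot,a,b,c)$ in $L^*$. Write $r_{AB}$ for the rank of the induced map $A\otimes B\to(L\otimes C)^*$, and define $r_{AC}$ and $r_{BC}$ in the same way.

Part (a) of the next lemma is known as a rank inequality for four-party quantum states [CHLW]. We give a proof valid over any field, using the lexicographic device applied to sumsets in [GMR].

**Lemma 3.2.**

(a) $r^2\leq r_{AB}\,r_{AC}\,r_{BC}$.

(b) *Let $0\neq b\in B$. Let $s$ be the rank of $A\otimes b\to(L\otimes C)^*$, and $t$ the rank of $b\otimes C\to(L\otimes A)^*$. Then*
$$r\leq st+(r_{AB}-s)(r_{BC}-t)\leq r_{AB}\,r_{BC}.$$

*Proof.* Choose bases $(b_j)$, $(a_i)$, $(c_k)$, with $b_1=b$ in case (b). Order the triples $(j,i,k)$ lexicographically. Call a triple *standard* if $T(\cdot,a_i,b_j,c_k)$ is not in the span of the functionals of earlier triples. There are $r$ standard triples.

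In the same way define standard pairs $(j,i)$, $(i,k)$ and $(j,k)$, using the three maps of (3.1). Their numbers are $r_{AB}$, $r_{AC}$ and $r_{BC}$.

Deleting one index from a standard triple leaves a standard pair. Indeed, suppose the pair were a combination of earlier pairs. Evaluating that relation on the remaining basis vector would express the triple as a combination of earlier triples.

Now (a) follows from the Loomis–Whitney inequality [LW]: the square of the size of a finite set of triples is at most the product of the sizes of its three projections to pairs.

For (b), note that a triple is determined by its pairs $(j,i)$ and $(j,k)$. The numbers of standard pairs of these two kinds with $j=1$ are $s$ and $t$. Count the triples with $j=1$ and those with $j>1$ separately. $\square$

Now let $A,B\subseteq R$ and $M=AB$ be normalized as in (2.1), with $K$ algebraically closed. Write $\delta=\delta(A,B)$, $\alpha=\dim M/A$ and $\beta=\dim M/B$.

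**Lemma 3.3.** *Let $L\subseteq R$ be a finite dimensional subalgebra, and $V$ a subspace with $A\subseteq V\subseteq M$ and $LV=V$. Put $z=\dim M/V$ and $C=(LM/M)^*$, and define*
$$T(l,a,b,c)=c(lab).$$
*Then*
$$\dim H(M)\geq\dim L-r,\qquad r_{AB}\leq z,\qquad r_{BC}\leq\dim LA/A\leq\alpha-z .$$
*If also $B\subseteq V$, then $r_{AC}\leq\beta-z$.*

*Proof.* The common kernel of the functionals $T(\cdot,a,b,c)$ is $L\cap H(M)$. This gives the first inequality.

Since $LV\subseteq M$, the map $A\otimes B\to(L\otimes C)^*$ factors through multiplication $A\otimes B\to M/V$. So $r_{AB}\leq z$.

The map $L\otimes A\to(B\otimes C)^*$ has rank $r_{BC}$. Since $AB=M$, it factors through multiplication $L\otimes A\to LA/A$, and $LA\subseteq V$. The bound on $r_{AC}$ is symmetric to this one. $\square$

*Proof of the upper bound in (1.5).* Replace $B$ by $\{x\mid xA\subseteq M\}$, and then $A$ by $\{x\mid xB\subseteq M\}$. This leaves $M$ unchanged, does not decrease $\delta$, and does not increase $\alpha$ or $\beta$. The bound to be proved is nondecreasing in $\alpha$ and $\beta$. So we may assume
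$$A=\{x\mid xB\subseteq M\},\qquad B=\{x\mid xA\subseteq M\}. \tag{3.4}$$

Apply (2.2) with $b=1$, and let $L_1$ be the stabilizer of the resulting space. Then $L_1A\subseteq M$, so $L_1\subseteq B$ by (3.4). Moreover
$$\dim L_1\geq\dim A+\dim B-\dim M=\dim M-\alpha-\beta .$$
By symmetry there is a subalgebra $L_2\subseteq A$ obeying the same bound. Thus $L=L_1\cap L_2$ is a subalgebra of $A\cap B$ with $\dim L\geq\dim M-2\alpha-2\beta$.

The space $V=LA+LB$ lies in $M$, contains $A$ and $B$, and satisfies $LV=V$. By (3.3) and (3.2)(a),
$$r\leq\sqrt{z(\alpha-z)(\beta-z)}\leq\mu(\alpha,\beta).$$
Hence
$$\delta=\dim M-\alpha-\beta-\dim H(M)\leq r+\alpha+\beta\leq\mu(\alpha,\beta)+\alpha+\beta.\qquad\square$$

*Proof of the upper bound in (1.4).* Take $V$ from (2.2) with $b=1$, and apply (3.3) with $L=H(V)$. Put $v=\dim V/A$, so that $z+v=\alpha$. By (3.3) and (3.2)(b) we have $r\leq zv$. By (2.2) we have $\dim L\geq\dim B-v$. Therefore
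$$\delta=\dim B-\alpha-\dim H(M)\leq\dim B-\dim L+r-\alpha\leq r-z. \tag{3.5}$$
If $\alpha=0$, this gives $\delta\leq0$. Since $\delta$ is an integer, it is now enough to prove $\delta\leq(\alpha-2)^2/4$.

First say $r\leq zv-\min(z,v)$. Then (3.5) gives
$$\delta\leq\max\{z(v-2),\ (z-1)(v-1)\}.$$
Each of these is a product of two numbers with sum $\alpha-2$, so we are done.

Now say $r>zv-\min(z,v)$, that is,
$$r>(z-1)v\quad\text{and}\quad r>z(v-1). \tag{3.6}$$
Then $z,v\geq1$, and (3.2)(b) forces $r_{AB}=z$ and $r_{BC}=v$. By the factorizations in the proof of (3.3), this implies
$$\{m\in M\mid Lm\subseteq M\}=V,\qquad LA=V. \tag{3.7}$$
For $b\in B$, multiplication by $b$ defines maps
$$f_b:A\to M/V,\qquad g_b:V/A\to LM/M .$$
By (3.7), their ranks are the numbers $s$ and $t$ of (3.2)(b). Thus
$$r\leq st+(z-s)(v-t).$$

Suppose $f_b\neq0$. If $s<z$, the right side is at most $(z-1)v$, contrary to (3.6). So $s=z$. Then $r\leq zt$, and (3.6) gives $t=v$. Hence $f_b$ is surjective and $g_b$ is injective.

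Let $a\in\ker f_b$. Then $Lab\subseteq V\subseteq M$, and the injectivity of $g_b$ gives $La\subseteq A$. For every $b'\in B$ it follows that $Lab'\subseteq M$, so $ab'\in V$ by (3.7). Therefore all the nonzero maps $f_b$ are surjective and have the same kernel.

Any two of them, $f_b$ and $f_{b'}$, thus differ by an automorphism of $M/V$. If $\lambda$ is an eigenvalue of this automorphism, then $f_{b'-\lambda b}$ is not surjective, so it is zero. It follows that $\{b\mid f_b=0\}$ has codimension at most one in $B$.

If $f_b=0$ then $Vb=LAb\subseteq LV=V$, so $b\in L$. Hence $\dim L\geq\dim B-1$, and the first inequality in (3.5) gives
$$\delta\leq1+zv-\alpha=(z-1)(v-1)\leq(\alpha-2)^2/4.\qquad\square$$

## §4. Some remarks on the examples

The failure in (1.8) does not depend on having two different factors.

**Proposition 4.1.** *For every $n\geq2$ there is a subspace $A\ni1$ of $(K[\epsilon]/(\epsilon^2))^{n^3}$ with*
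$$\dim A=n^3-2n^2+3n-1,\qquad\dim A^2=n^3+n^2-n,\qquad H(A^2)=K .$$
*In particular, no condition $\dim A^2\leq(1+c)\dim A$ with fixed $c>0$ forces a nontrivial stabilizer, however large $\dim A$ is.*

*Proof.* In the notation of (1.8), take $n_1=n_2=n_3=n$. Put
$$U=S_1+S_2,\qquad A=U\oplus\epsilon(US_3)^\perp .$$
Here $\dim U=2n-1$ and $\dim US_3=n(2n-1)$, which gives $\dim A$.

We have $U^2=S_{12}$ and $S_{12}/U=(S_1/K)\otimes(S_2/K)$. So if $f_1+f_2$ stabilizes $U$, with $f_i\in S_i$, multiplying by nonconstant elements of $S_1$ and of $S_2$ shows that both $f_i$ are constant.

The orthogonal complement of $U(US_3)^\perp$ is $\{w\mid wU\subseteq US_3\}$. For each value of the third coordinate, such a $w$ restricts to an element stabilizing $U$, hence to a constant. So this complement is $S_3$, and $A^2$ is the space (1.9). $\square$

Nor does the failure depend on idempotents, or on having many generators.

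**Proposition 4.2.** *If $R$ contains a nilpotent element $t$ with $t^{15}\neq0$, then $R$ does not have the Kneser property.*

*Proof.* Let $N\geq16$ be minimal with $t^N=0$. Let $A$ and $B$ be spanned by the powers of $t$ with exponents in
$$\{0,1,N-8,N-6,N-4,N-2\},\qquad\{0,2,N-8,N-7,N-4,N-3\}$$
respectively. Then $AB$ is spanned by the ten powers with exponents
$$0,1,2,3,\qquad N-8,N-7,N-6,\qquad N-4,N-3,N-2 .$$
Its stabilizer is contained in $AB$, and is spanned by powers of $t$ because $K[t]/(t^N)$ is graded. Adding a suitable element of $\{1,2,3\}$ to any nonzero exponent in this list gives one of the missing exponents $4$, $N-5$, $N-1$. So $H(AB)=K$ and $\delta(A,B)=6+6-1-10=1$. $\square$

Finally we return to group algebras, where the question began.

**Corollary 4.3.** *Let $G$ be a finite abelian group. If $|G|$ is invertible in $K$, then $K[G]$ has the Kneser property. If $K$ has characteristic $p$ and $G$ has an element of order $p^j\geq16$, then it does not.*

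*Proof.* In the first case $K[G]$ is reduced, by Maschke's theorem. In the second, apply (4.2) to $t=g-1$, where $g$ has order $p^j$. $\square$

## References

[BL] V. Beck and C. Lecouvey, *Additive combinatorics methods in associative algebras*, Confluentes Math. **9** (2017), 3–27; arXiv:1504.02287.

[BSZ] C. Bachoc, O. Serra and G. Zémor, *Revisiting Kneser's theorem for field extensions*, Combinatorica **38** (2018), 759–777; arXiv:1510.01354.

[CHLW] J. Cadney, M. Huber, N. Linden and A. Winter, *Inequalities for the ranks of multipartite quantum states*, Linear Algebra Appl. **452** (2014), 153–171.

[GMR] K. Gyarmati, M. Matolcsi and I. Z. Ruzsa, *A superadditivity and submultiplicativity property for cardinalities of sumsets*, Combinatorica **30** (2010), 163–174.

[HLX] X.-D. Hou, K. H. Leung and Q. Xiang, *A generalization of an addition theorem of Kneser*, J. Number Theory **97** (2002), 1–9.

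[Kn] M. Kneser, *Ein Satz über abelsche Gruppen mit Anwendungen auf die Geometrie der Zahlen*, Math. Z. **61** (1955), 429–434.

[LW] L. H. Loomis and H. Whitney, *An inequality related to the isoperimetric inequality*, Bull. Amer. Math. Soc. **55** (1949), 961–962.

[MZ] D. Mirandola and G. Zémor, *Critical pairs for the product Singleton bound*, IEEE Trans. Inform. Theory **61** (2015), 4928–4937; arXiv:1501.06419.
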